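\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\renewcommand\P{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand\bbZ{\mathbb Z}
\newcommand\eps{\varepsilon}
\newcommand\gl{\lambda}
\newcommand\gs{\sigma}
\newcommand\gf{\varphi}
\newcommand\cE{\mathcal E}
\newcommand\cR{\mathcal R}
\newcommand\one{\mathbf 1}
\newcommand\dd{\,\mathrm d}
\newcommand\norm[1]{\|#1\|}
\newcommand\ip[1]{\langle #1\rangle}
\newcommand\step[1]{\smallskip\noindent\emph{Step #1}}

\title[The monkey walk in a random environment]
{Localisation of the monkey walk in a random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

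\begin{document}

\begin{abstract}
We study the random walk on $\bbZ^d$ with preferential relocations (the
monkey walk) when the probabilities of staying put form an i.i.d.\
environment. For a positive density of identical impurities, we show that
a.s.\ almost all of the first $n$ steps are spent on $(\log n)^{o(1)}$ sites,
at distance $(\log n)^{1+o(1)}$ from the origin. For Pareto distributed mean
waiting times, with any index, one site suffices in probability and two sites
suffice a.s. Earlier localisation results for this walk concern a single
impurity.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The monkey walk of Boyer and Solis-Salas \cite{BS} is a random walk that now
and then jumps back to where it was at a uniformly chosen earlier time.
Falc\'on-Cort\'es, Boyer, Giuggioli and Majumdar \cite{FBGM} added a site at
which the walker tends to linger, as a model of an animal that learns where
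the food is. We consider the case where such sites are spread at random over
the whole lattice.

Let $d\ge1$ and $0<q<1$, and let $(\gamma_x)_{x\in\bbZ^d}$ be an environment
with values in $[0,1)$. The walk starts at $X_0=0$. Given the environment and
$X_0,\dots,X_n$, with $X_n=x$, the next position $X_{n+1}$ is
\begin{itemize}
\item $x$, with probability $\gamma_x$;
\item a uniformly chosen neighbour of $x$, with probability
$(1-\gamma_x)(1-q)$;
\item $X_k$, for a uniformly chosen $k\in\{0,\dots,n\}$, with probability
$(1-\gamma_x)q$.
\end{itemize}
A move of the last type is a \emph{relocation}. We write
\begin{equation}
\tau_x:=\frac1{1-\gamma_x},\qquad
\mu_n:=\frac1n\sum_{k=0}^{n-1}\delta_{X_k}
\end{equation}
for the mean waiting time at $x$ and the occupation measure.

If $\gamma_x\equiv0$, then $X_n/\sqrt{\log n}$ is asymptotically normal; see
\cite{BS} and Mailler and Uribe Bravo \cite{MU}. For a single impurity, i.e.\
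$\gamma_x=\gamma\one\{x=0\}$, it is predicted in \cite{FBGM,BFGM} that the
walker stays at bounded distance from the impurity, always for $d\le2$ and
above a threshold for $d\ge3$. These papers compare the phenomenon to Anderson
localisation. The model with one impurity is studied rigorously by Armfield
and Mailler \cite{AM}. This leaves open whether the walk localises in the
setting of Anderson's own problem, an i.i.d.\ environment, and if so where.

We answer this for two types of disorder. The walk localises in every
dimension and for every $q$, but the place where it does so keeps changing,
and lies much further out than $\sqrt{\log n}$. All probabilities refer to the
joint law of the environment and the walk.

\begin{theorem}\label{T1}
Let the $\gamma_x$ be i.i.d., equal to $\gamma$ with probability $p$ and to
$0$ otherwise, where $\gamma,p\in(0,1)$. For every $\delta>0$ there are sets
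$S_n\subset\bbZ^d$, determined by the environment, such that a.s.\
$\mu_n(S_n)\to1$ and, for all large $n$,
\begin{equation}
|S_n|\le(\log n)^{\delta},\qquad
(\log n)^{1-\delta}\le|x|\le(\log n)^{1+\delta}\quad\text{for all }x\in S_n.
\end{equation}
\end{theorem}

For waiting times with a polynomial tail we find the exact number of sites.
Let $Z_n$ and $Z_n'$ be the sites with the largest and second largest
$\mu_n$-mass, ties being broken by a fixed rule.

\begin{theorem}\label{T2}
Let the $\tau_x$ be i.i.d.\ with $\P(\tau_x>u)=u^{-\alpha}$ for $u\ge1$, where
$\alpha>0$ is arbitrary. Then, as $n\to\infty$,
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item $\mu_n\{Z_n,Z_n'\}\to1$ a.s.;
\item $\mu_n\{Z_n\}\to1$ in probability, and $\P(X_n=Z_n)\to1$;
\item $|Z_n|=(\log n)^{1+o(1)}$ a.s.;
\item $\liminf\mu_n\{Z_n\}=\frac12$ a.s.
\end{enumerate}
\end{theorem}

The case $\alpha=1$ is that of $\gamma_x$ uniform on $[0,1)$.

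\begin{remark}
Part (i) has the form of the two cities theorem of K\"onig, Lacoin, M\"orters
and Sidorova \cite{KLMS} for the parabolic Anderson model. That theorem is
about the mean of a branching random walk in a Pareto potential. For the
branching random walk itself, Ortgiese and Roberts \cite{OR1,OR2} proved
localisation at one site in probability. These results assume $\alpha>d$.
Theorem \ref{T2} is an a.s.\ result for the random system, and it has no
restriction on $\alpha$. Theorem \ref{T1} may be compared with the
localisation of a random walk conditioned to survive among obstacles; see
Sznitman \cite{Sz} and Ding and Xu \cite{DX}.
\end{remark}

We view the occupation measure as a P\'olya urn with colours in $\bbZ^d$, cf.\
\cite{MM,MU}, and embed it in a branching process. This embedding goes back to
Athreya and Karlin \cite{AK}; for urns of random walk type it is combined with
martingale estimates in a Hilbert space by Janson \cite{J}. In our case the
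mean of the branching process is a poor guide, since it counts sites that have
not been found yet. Instead we show that the urn solves a self-adjoint linear
equation along each trajectory, with a small relative error. The logarithmic
convexity argument of Agmon and Nirenberg \cite{AN} then shows that the growth
rate essentially never decreases. For Theorem \ref{T2} we also show that the
logarithm of the mass at an important site is close to a linear function of
time, as in the lilypad model of \cite{OR1}, and that three such lines do not
meet.

The urn is constructed in Section \ref{S:urn}, and its range and growth rate
are estimated in Section \ref{S:range}. Theorems \ref{T1} and \ref{T2} are
proved in Sections \ref{S:pf1} and \ref{S:pf2}. We end with some open problems
in Section \ref{S:open}.

\section{Runs and urns}\label{S:urn}

The letters $c$ and $C$ stand for positive constants, which may depend on the
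parameters of the model and on fixed exponents such as $\eps$. A statement
made \emph{for large $r$} (or $s$) is asserted a.s.\ for all sufficiently
large powers of $2$. By the Borel--Cantelli lemma, this holds if the statement
fails with probability $O(r^{-c})$.

\subsection{Runs}
The relocations cut the trajectory into \emph{runs}. If the waiting is
ignored, a run is a simple random walk killed with probability $q$ at each
step. Let $P$ be the transition operator of simple random walk, and put
\begin{equation}
g(x):=\sum_{k\ge0}(1-q)^kP^k(0,x),\qquad
\rho(x):=\log\frac{g(0)}{g(x)},\qquad \gl_x:=g(0)\tau_x\ge1.
\end{equation}
A run started at $y$ visits $x$ with probability $e^{-\rho(x-y)}$. If it does,
the total time it spends there is geometric on $\{1,2,\dots\}$ with mean
$\gl_x$. The function $\rho$ is symmetric, it is subadditive by the strong
Markov property, and $c|x|\le\rho(x)\le C|x|$. Distances will be measured with
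$\rho$ unless we say otherwise.

\subsection{The embedding}
Represent each time step spent at $x$ by a ball at $x$. Each new run then
starts at the site of a ball drawn uniformly from those of the earlier runs.

We pass to continuous time. At time $0$, the balls of a run from the origin
are added. Thereafter each ball, at rate $1$, starts an independent run from
its site. The balls of that run are added at once, and they are called its
children. Listing the runs in order gives the walk $(X_n)$.

Let $L_t(x)$ be the number of balls at $x$ at time $t$, and let
$N_t:=\sum_xL_t(x)$. The process might explode, so all times are tacitly taken
before the limit of the jump times. Define
\begin{equation}
\gs_s:=\inf\{t:N_t\ge e^s\}.
\end{equation}
Every run adds at least one ball. Comparison with a Yule process therefore
gives $\gs_s=O(s)$ a.s.; in particular,
\begin{equation}\label{yule}
\gs_{2s}\le s^2\qquad\text{for large }s.
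\end{equation}

The compensator of the number of runs that visit $x$ is
\begin{equation}\label{a}
a_t(x):=e^{-\rho(x)}+\int_0^t\sum_ye^{-\rho(x-y)}L_u(y)\dd u .
\end{equation}
It is continuous, increasing and piecewise linear in $t$. We write
$b_t:=\log a_t$, and use a dot for derivatives in time. By subadditivity,
\begin{equation}\label{lip}
|b_t(x)-b_t(y)|\le\rho(x-y).
\end{equation}

\begin{lemma}\label{Lconc}
Fix $K$. For large $r$, the following hold for all $x$ with $\rho(x)\le r^K$
and all $t$. We have
\begin{equation}\label{conc}
|L_t(x)/\gl_x-a_t(x)|\le(\log r)^3(1+a_t(x))^{2/3},
\end{equation}
and consequently
\begin{equation}\label{crude}
L_t(x)/\gl_x\le2a_t(x)+(\log r)^{10},\qquad
a_t(x)\le2L_t(x)/\gl_x+(\log r)^{10}.
\end{equation}
Moreover, if $u\le t$ and $a_u(x)\ge(\log r)^{12}$, then
\begin{equation}\label{grow}
b_t(x)\ge b_u(x)+\gl_x(t-u)-1.
\end{equation}
\end{lemma}

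\begin{proof}
Condition on the environment. If $Y$ is geometric with mean $\gl\ge1$, then
$Y/\gl$ is stochastically at most $1$ plus a standard exponential variable.
Thus $\E e^{\eta Y/\gl}\le1+\eta+C\eta^2$ for $|\eta|\le\frac14$. It follows
that
\[
\exp\bigl(\eta L_t(x)/\gl_x-(\eta+C\eta^2)a_t(x)\bigr),
\]
stopped at any jump time, is a supermartingale with mean at most $1$. Apply
the maximal inequality with $\eta=\pm2^{-j}$, $j\ge2$. Outside an event of
probability $2e^{-j\log^2r}$,
\[
|L_t(x)/\gl_x-a_t(x)|\le C2^{-j}a_t(x)+2^jj\log^2r\qquad\text{for all }t.
\]
For large $r$ this holds simultaneously for all $j$ and all $x$ under
consideration. Choosing $j$ with $4^{j-2}\le1+a_t(x)<4^{j-1}$ gives
\eqref{conc}, and \eqref{crude} follows.

Finally, $\dot a(x)\ge L(x)$ by \eqref{a}. After time $u$, \eqref{conc} thus
gives $\dot b\ge\gl_x(1-f(b))$, where $f(b):=2(\log r)^3e^{-b/3}\le2/\log r$.
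Hence $\gl_x\le(1+2f(b))\dot b$, and \eqref{grow} follows by integration.
\end{proof}

\section{The range and the growth rate}\label{S:range}

Put $\beta:=0$ in the setting of Theorem \ref{T1} and $\beta:=d/\alpha$ in
that of Theorem \ref{T2}. For any fixed $\eps>0$ and $K$, union bounds show
that, for large $s$,
\begin{gather}
\max_{\rho(x)\le s}\gl_x\le s^{\beta+\eps},\label{envmax}\\
\max_{\rho(z-y)\le s/2}\gl_z\ge s^{\beta-\eps}
\quad\text{whenever }\rho(y)\le s^K.\label{envmin}
\end{gather}
Let $D_s$ be the largest distance from the origin of a ball present at time
$\gs_s$.

\begin{lemma}\label{Lrange}
For every $\eps>0$ and for large $s$,
\begin{equation}
D_s\le s^{1+\eps},\qquad \gs_{2s}-\gs_s\le s^{1-\beta+\eps}.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to prove this with $3\eps$ in place of $\eps$, for
$\eps<\frac12$. Let $A:=s^{\beta+\eps}$ and $K:=\beta+3$. Call a site, or a
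ball at that site, \emph{slow} if $\gl_x>A$. Let $t'$ be either $0$ or
$\gs_s$.

\step{1.}
Consider a ball $w$ at a site $y$. Start its clock at $t'$ or at its birth,
whichever is later. Its \emph{family} consists of $w$ and of those descendants
that are reached from $w$ through balls that are born after the clock starts
and are not slow. (The descendant itself is also required to be such a ball.)

Let $W_u$ be the sum of $e^{\rho(x-y)/2}$ over the sites $x$ of the members of
the family at clock time $u$, and let $C_0:=\sum_xe^{-\rho(x)/2}$. The drift
of $W$ is at most $C_0AW$, so $\E W_u\le e^{C_0Au}$. Now sum
$e^{\rho(x-y)/2}$ over the runs started by the family up to clock time $k/A$,
and over the sites $x$ that they visit. The result has mean at most
$e^{C_0k}$. Markov's inequality, for $k=1,2,\dots$, shows that the following
holds with probability at least $1-e^{-3s}$:
\begin{equation}\label{family}
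\begin{gathered}
\text{a run started by the family at clock time $u$}\\
\text{stays within distance $C_1(s+Au)$ of $y$.}
\end{gathered}
\end{equation}
Here $C_1$ is a constant. For large $s$, \eqref{family} holds for both choices
of $t'$ and for each of the first $e^{2s}$ balls. These include all balls that
start a run by time $\gs_{2s}$.

\step{2.}
Take a ball $v$ born in $(t',\gs_{2s}]$, at a site $x$. Let $w_0$ be its last
ancestor present at time $t'$, and let $z_0$ be the site of $w_0$. Let $w$ be
the last proper ancestor of $v$ that is slow or equal to $w_0$; then
\eqref{family} for $w$ applies to the run containing $v$. If $w\ne w_0$,
replace $v$ by the first ball after $w_0$ on the ancestral line that has the
same site as $w$, and repeat.

This produces distinct slow sites $z_1,\dots,z_k$, with $k\ge0$, and the time
intervals used are disjoint. With $z_{k+1}:=x$ we obtain
\begin{equation}\label{chain}
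\sum_{i=0}^k\rho(z_{i+1}-z_i)\le C_1\bigl((k+1)s+A(\gs_{2s}-t')\bigr).
\end{equation}

In the setting of Theorem \ref{T1} there are no slow sites for large $s$, so
$k=0$. In that of Theorem \ref{T2}, count the sequences $z_0,\dots,z_k$ such
that $\rho(z_0)\le s^K$, the sites $z_1,\dots,z_k$ are distinct and slow, and
$\sum_{i<k}\rho(z_{i+1}-z_i)\le2C_1(k+1)s$. Their expected number is at most
\[
Cs^{Kd}e^{2C_1(k+1)}\Bigl(\P(\gl_0>A)\sum_xe^{-\rho(x)/s}\Bigr)^k
\le Cs^{Kd}(Cs^{-\alpha\eps})^k .
\]
Hence there is a constant $k_0$ such that, for large $s$, no such sequence has
$k\ge k_0$. So in \eqref{chain} either $k<k_0$ or
$(k+1)s\le A(\gs_{2s}-t')$. In all cases, provided $\rho(z_0)\le s^K$,
\begin{equation}\label{spread}
\rho(x-z_0)\le C\bigl(s+A(\gs_{2s}-t')\bigr).
\end{equation}

\step{3.}
Taking $t'=0$ in \eqref{spread} and using \eqref{yule}, we find
$D_{2s}\le s^K$ for large $s$. At time $\gs_s$, some site $y$ with
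$\rho(y)\le s^K$ therefore has at least $s^{-C}e^s$ balls. By \eqref{crude}
and \eqref{envmax}, $b_{\gs_s}(y)\ge s-C\log s$. By \eqref{envmin} and
\eqref{lip}, there is then a site $z$ with $\gl_z\ge s^{\beta-\eps}$ and
$b_{\gs_s}(z)\ge s/3$. Now \eqref{grow} and \eqref{crude}, applied at $z$,
give
\[
\gs_{2s}-\gs_s\le2s/\gl_z\le2s^{1-\beta+\eps}.
\]
Finally, \eqref{spread} with $t'=\gs_s$ yields $D_{2s}\le D_s+Cs^{1+2\eps}$.
Summing over powers of $2$ completes the proof.
\end{proof}

From now on we fix a small $\eps>0$, let $r$ be large, and consider only times
$t\le\gs_{2r}$. By Lemma \ref{Lrange}, all balls then lie in
\begin{equation}
B:=\{x:\rho(x)\le r^{1+\eps}\}.
\end{equation}
Both $|B|$ and $\max_B\gl_x$ are at most $r^C$. Let
$\ip{f_1,f_2}:=\sum_{x\in B}\gl_xf_1(x)f_2(x)$, with norm $\norm{\cdot}$, and
put $m_t:=\log\norm{a_t}$. By \eqref{crude},
\begin{equation}\label{compare}
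|m_t-\log N_t|\le C\log r,\qquad \max_{x\in B}b_t(x)\le\log N_t+C\log r.
\end{equation}

Since $a_t$ is continuous, \eqref{conc} and \eqref{compare} also show that
$N_t-N_{t-}\le r^CN_{t-}^{2/3}$. Hence $m_{\gs_s}=s+O(\log r)$ for
$\sqrt r\le s\le2r$. Furthermore, if $e^{r/2}<n\le e^r$ and $t=\gs_{\log n}$,
then
\begin{equation}\label{transfer}
\sum_x|\mu_n\{x\}-L_t(x)/N_t|\le r^Cn^{-1/3}.
\end{equation}
It is thus enough to study $L_t/N_t$ for $\gs_{r/2}\le t\le\gs_r$.

The operator
\begin{equation}
Gf(x):=\sum_{y\in B}e^{-\rho(x-y)}\gl_yf(y),\qquad x\in B,
\end{equation}
is self-adjoint for $\ip{\cdot,\cdot}$. By \eqref{a} and \eqref{conc},
$\dot a_t=Ga_t+\xi_t$ with $\norm{\xi_t}\le r^C\norm{a_t}^{2/3}$. Therefore,
with $\omega:=\exp(-r^{1/3})$,
\begin{equation}\label{ode}
\dot a_t=Ga_t+\xi_t,\qquad\norm{\xi_t}\le\omega\norm{a_t},
\qquad \gs_{\sqrt r}\le t\le\gs_{2r}.
\end{equation}

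\begin{lemma}\label{Lconvex}
If $\gs_{\sqrt r}\le t_0<t_1\le\gs_{2r}$, then for a.e.\
$t\in[t_1,\gs_{2r}]$,
\begin{equation}
\dot m_t\ge\frac{m_{t_1}-m_{t_0}}{t_1-t_0}-3\omega .
\end{equation}
\end{lemma}

\begin{proof}
Let $\cR:=\ip{Ga,a}/\norm a^2$ and $f:=Ga-\cR a$, so that $\ip{f,a}=0$. By
\eqref{ode}, $|\dot m-\cR|\le\omega$ and
\[
\dot\cR=\frac{2\ip{f,\dot a}}{\norm a^2}
=\frac{2\norm f^2+2\ip{f,\xi}}{\norm a^2}\ge-\frac{\omega^2}2 .
\]
Since $\gs_{2r}\le r^2$, we get $\dot m_t\ge\dot m_u-3\omega$ for a.e.\
$u\le t$ in the range of \eqref{ode}. Average over $u\in[t_0,t_1]$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S:pf1}

Let $Q_R:=[-R,R]^d\cap\bbZ^d$, and let $(\cdot,\cdot)$ be the usual inner
product on $\ell^2(\bbZ^d)$. For $h>0$ and a finite set $V$, let
$\Lambda_h(V)$ be the minimum of
\begin{equation}
\cE_h(\gf):=(\gf,(1-P)\gf)+h\sum_{x:\gamma_x=0}\gf(x)^2
\end{equation}
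over all $\gf$ supported in $V$ with $(\gf,\gf)=1$.

We need one known result. Let $U(t)$ be the probability, given the
environment, that a rate $1$ simple random walk from $0$ survives until time
$t$, when it is killed at rate $h$ on the sites with $\gamma_x=0$. There is a
constant $\chi=\chi(d,p)\in(0,\infty)$, \emph{not depending on $h$}, such that
a.s.\ $-\log U(t)\sim\chi t(\log t)^{-2/d}$. See Biskup and K\"onig \cite{BK},
and \cite{Antal,Sz} for earlier work. This implies
\begin{equation}\label{lifshitz}
\Lambda_h(Q_R)\sim\chi(\log R)^{-2/d}\qquad\text{a.s., as }R\to\infty.
\end{equation}
Indeed, $U(t)\le|Q_R|e^{-t\Lambda_h(Q_R)}+e^{-t}$ for $R=t\log t$. Conversely,
$U(t)\ge e^{-CR-t\Lambda_h(Q_R)}$ for $R=t/\log^3t$, as is seen by first
walking straight to a maximum point of the principal eigenfunction.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\eps<1/10$. For $V\subseteq B$, let $E(V)$ be the largest eigenvalue of
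$\one_VG\one_V$. We have $\gl_ye^{-\rho(x-y)}=\tau_yg(x-y)$, and convolution
by $g$ is the inverse of $1-(1-q)P$. Since $TT^*$ and $T^*T$ have the same
norm, it follows that
\begin{equation}\label{BSch}
E(V)=\sup_{\gf\ne0}\frac{\sum_{x\in V}\tau_x\gf(x)^2}{\cE(\gf)},
\qquad \cE(\gf):=q(\gf,\gf)+(1-q)(\gf,(1-P)\gf),
\end{equation}
where $\gf$ ranges over $\ell^2(\bbZ^d)$. Put $\tau_*:=1/(1-\gamma)$ and, for
$2\le j\le6$,
\[
\eta_j:=\chi\bigl((1-j\eps)\log r\bigr)^{-2/d},\qquad
E_j:=\frac{\tau_*}{q+(1-q)\eta_j}.
\]
Then $E_j-E_{j+1}\ge c(\log r)^{-2/d}$. A direct calculation gives
\begin{equation}\label{identity}
E_j\cE(\gf)-\sum_x\tau_x\gf(x)^2
=E_j(1-q)\bigl(\cE_h(\gf)-\eta_j(\gf,\gf)\bigr),
\end{equation}
where $h=(\tau_*-1)/(E_j(1-q))$. Since $1\le E_j\le\tau_*/q$, this $h$ lies in
a fixed interval $[h_0,h_1]\subset(0,\infty)$.

Note also that $\norm G\le C$, so $\dot m\le C$ by \eqref{ode}. Hence
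\begin{equation}\label{slowclock}
\gs_{s'}-\gs_s\ge c(s'-s)-C\log r,\qquad\sqrt r\le s\le s'\le2r.
\end{equation}

\step{1: The growth rate.}
Let $Q:=Q_{r^{1-\eps}}$. By \eqref{lifshitz}, $\Lambda_{h_1}(Q)\le\eta_2$.
Thus $E(Q)\ge E_2$ by \eqref{BSch} and \eqref{identity}.

Let $t_0:=\gs_{r^{1-\eps/2}}$ and $t_1:=\gs_{r/4}$. We have $\dot a(0)\ge1$,
so \eqref{grow} gives $b_t(0)\ge t-(\log r)^{13}$. By \eqref{slowclock} and
\eqref{lip}, $b_{t_0}\ge\sqrt r$ on $Q$. Hence \eqref{conc} shows that
$L_t(y)\ge(1-\omega)\gl_ya_t(y)$ for $y\in Q$ and $t\ge t_0$.

Let $f\ge0$ be the principal eigenvector of $\one_QG\one_Q$, with
$\norm f=1$. Then $\ip{a_{t_0},f}\ge1$, and
$\ip{\dot a_t,f}\ge(1-\omega)E_2\ip{a_t,f}$ for $t\ge t_0$. Therefore
$m_{t_1}\ge(1-\omega)E_2(t_1-t_0)$. On the other hand,
$m_{t_0}\le2r^{1-\eps/2}$ and $t_1-t_0\ge cr$. Lemma \ref{Lconvex} now yields
\begin{equation}\label{rate1}
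\dot m_t\ge E_2-Cr^{-\eps/2}\ge E_3\qquad\text{for a.e.\ }
t\in[\gs_{r/4},\gs_{2r}].
\end{equation}

\step{2: Islands.}
Let $\ell:=\lfloor\log^3r\rfloor$. Call $z\in\bbZ^d$ \emph{good} if
$\Lambda_{h_0}(z+Q_\ell)<\eta_4$. Define
\[
J:=B\cap\bigcup_{z\text{ good}}(z+Q_\ell),\qquad V:=B\setminus J,\qquad
S:=\{x\in B:\operatorname{dist}(x,J)<\ell\log^2r\}.
\]

Put $R:=r^{1-5\eps}$. By \eqref{lifshitz} and monotonicity in the domain, for
large $r$ no good $z$ has $z+Q_\ell\subseteq Q_R$. Thus $|x|\ge R/4$ for all
$x\in S$. Moreover, $Q_R$ contains at least $(R/3\ell)^d$ disjoint translates
of $Q_\ell$. By independence, $(R/3\ell)^d\,\P(0\text{ is good})\to0$, and so
$\P(0\text{ is good})\le r^{-d(1-6\eps)}$. Markov's inequality then shows
that, for large $r$, at most $r^{8d\eps}$ good sites contribute to $J$. Hence
\begin{equation}\label{S}
|S|\le r^{9d\eps},\qquad \tfrac14r^{1-5\eps}\le|x|\le Cr^{1+\eps}
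\quad\text{for }x\in S.
\end{equation}

We bound $E(V)$ by the usual IMS localisation. Choose $\theta$ supported in
$Q_\ell$, with $(\theta,\theta)=1$ and $(\theta,(1-P)\theta)\le C\ell^{-2}$,
and let $\theta_z:=\theta(\cdot-z)$. Then $\sum_z\theta_z^2=1$ and
\[
\sum_z\cE(\theta_z\gf)\le\cE(\gf)+C\ell^{-2}(\gf,\gf)
\le(1+C\ell^{-2})\cE(\gf).
\]
If $z$ is good, then $\theta_z$ vanishes on $V$. If it is not, then
\eqref{identity} gives
$\sum_x\tau_x(\theta_z\gf)(x)^2\le E_4\cE(\theta_z\gf)$. Summing over $z$ and
using \eqref{BSch}, we obtain
\begin{equation}\label{EV}
E(V)\le(1+C\ell^{-2})E_4\le E_5.
\end{equation}

\step{3: Decay away from the islands.}
Let $\psi(x):=\min\{\operatorname{dist}(x,J)/\ell,\ \log^2r\}$ and
$w_t:=e^\psi\one_Va_t$. By \eqref{ode},
\[
\dot w=\one_Ve^\psi Ge^{-\psi}w+\one_Ve^\psi G(\one_Ja)+\one_Ve^\psi\xi .
\]
Since $|e^{\psi(x)-\psi(y)}-1|\le C\ell^{-1}e^{\rho(x-y)/2}$, Schur's test
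gives $\norm{e^\psi Ge^{-\psi}-G}\le C/\ell$. As $\psi=0$ on $J$, the second
term has norm at most $C\norm a$. The third has norm at most
$e^{\log^2r}\omega\norm a\le\norm a$. Hence, by \eqref{EV},
\[
\frac{\mathrm d}{\mathrm dt}\norm w\le E_6\norm w+C\norm a .
\]

By \eqref{rate1}, the ratio $y_t:=\norm{w_t}/\norm{a_t}$ thus satisfies
$\dot y\le-c(\log r)^{-2/d}y+C$ after time $\gs_{r/4}$. It is always at most
$e^{\log^2r}$, and $\gs_{r/2}-\gs_{r/4}\ge cr$. Therefore $y_t\le C\log^2r$ on
$[\gs_{r/2},\gs_r]$. On $B\setminus S$ we have $\psi=\log^2r$, so
\eqref{crude} and \eqref{compare} give
\[
L_t(B\setminus S)\le r^Ce^{-\log^2r}N_t,\qquad\gs_{r/2}\le t\le\gs_r .
\]
Let $S_n:=S$ for $e^{r/2}<n\le e^r$. The theorem follows from \eqref{transfer}
and \eqref{S}, if $\eps$ is small enough.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S:pf2}

Now $\beta=d/\alpha$. Fix $\kappa>0$, small in terms of $d$ and $\alpha$, and
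let $\eps$ be much smaller than $\kappa$. In exponents, the constant implicit
in $O(\eps)$ depends only on $d$ and $\alpha$. Call $x\in B$
\[
\text{\emph{high} if }\gl_x\ge r^{\beta-3\eps},\qquad
\text{\emph{moderate} if }\gl_x\le r^{\beta-(2d+2)\kappa}.
\]
Let $v_x:=1/\gl_x$, and let $H_x$ be the time of the first run that visits
$x$. For a suitable $c_1=c_1(d,\alpha)$, the following hold for large $r$.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(E\arabic{enumi})}}
\item $\gl_x\le r^{\beta+c_1\eps}$ on $B$.
\item The high sites are at distance at least $r^{1-c_1\eps}$ from each other
and from the origin.
\item $|v_x-v_y|\ge r^{-\beta-\kappa/2}$ for distinct high sites $x,y$.
\item Two sites of $B$ that are not moderate are at distance more than
$2r^{3\kappa}$.
\item The first run that visits a high site $x$ leaves at least
$r^{-\kappa}\gl_x$ balls there.
\end{enumerate}
Each of these is a first moment bound. A given site of $B$ is high with
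probability $Cr^{-d+3\alpha\eps}$, and $|B|\le Cr^{d+d\eps}$; this gives (E2).
Since $v_x$ has density $Cv^{\alpha-1}$ near $0$, every interval $I$ satisfies
\begin{equation}\label{density}
\P\bigl(v_x\in I\cap[r^{-\beta-c_1\eps},r^{-\beta+3\eps}]\bigr)
\le|I|\,r^{\beta-d+O(\eps)},
\end{equation}
which together with (E1) gives (E3). The expected number of pairs violating
(E4) is $r^{-d+O(\kappa)}$. Finally, (E5) fails at a given high site with
probability at most $r^{-\kappa}$.

By (E2) and Lemma \ref{Lrange}, no high site is visited by time $\gs_{s_0}$,
for some power of two $s_0=r^{1-O(\eps)}$. Summing the second bound in
Lemma \ref{Lrange} over $s_0\le s\le r$, we find
\begin{equation}\label{window}
\gs_{2r}-H_z\le r^{1-\beta+O(\eps)}\qquad\text{for every high }z.
\end{equation}

For $\gs_{r/2}\le t\le\gs_r$, we say that $z$ is a \emph{leader} at time $t$
if it is high and $b_t(z)\ge\log N_t-\log^2r$.

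\begin{lemma}\label{Lleaders}
For large $r$ and $\gs_{r/2}\le t\le\gs_r$, all but a fraction $r^{-\eps/2}$
of the balls lie at leaders $z$ with $\gl_z\ge r^{\beta-2\eps}$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{Lconvex} with $t_0=\gs_{r/8}$ and $t_1=\gs_{r/4}$. By
Lemma \ref{Lrange}, $\dot m\ge cr^{\beta-\eps}$ after time $\gs_{r/4}$. For
$\gs_{r/4}\le u\le t$, \eqref{compare} thus gives
\[
N_u\le N_t\min\bigl\{1,\ r^C\exp(-cr^{\beta-\eps}(t-u))\bigr\}.
\]
The times before $\gs_{r/4}$ contribute at most $r^2e^{r/4}$ to
$\int_0^tN_u\dd u$. Hence, by \eqref{a},
\[
\sum_xa_t(x)\le C+C\int_0^tN_u\dd u\le Cr^{-\beta+\eps}N_t\log r .
\]
By \eqref{crude}, the sites with $\gl_x<r^{\beta-2\eps}$ therefore hold at
most $Cr^{-\eps}N_t\log r$ balls. The other sites that are not leaders hold at
most $r^Ce^{-\log^2r}N_t$, again by \eqref{crude}.
\end{proof}

\begin{lemma}\label{Lline}
For large $r$, if $z$ is a leader at time $t\in[\gs_{r/2},\gs_r]$, then
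\begin{equation}\label{line}
|\gl_z(t-H_z)-\log N_t|\le r^{1-\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{crude}, $L_t(z)>0$, so $H_z\le t$. By (E5),
$\dot a(z)\ge r^{-\kappa}\gl_z$ after time $H_z$. Hence $a(z)$ reaches
$(\log r)^{12}$ within a further time $r^\kappa(\log r)^{12}/\gl_z$, and
\eqref{grow} gives $b_t(z)\ge\gl_z(t-H_z)-r^{2\kappa}$. By \eqref{compare},
this proves one half of \eqref{line}.

For the other half, let $\vartheta:=1-r^{-2\kappa}$ and
\begin{equation}
\Phi_u:=\max_{y\in B}\bigl(b_u(y)-\vartheta\rho(y-z)\bigr)\ge b_u(z).
\end{equation}
There are no balls at $z$ before time $H_z$. So \eqref{crude} and continuity
give $a_{H_z}(z)\le(\log r)^{10}$, and then \eqref{lip} gives
\begin{equation}\label{Phi0}
\Phi_{H_z}\le Cr^{1-2\kappa+\eps}.
\end{equation}

Suppose that $\Phi_u\ge\log^2r$, and let $y$ attain the maximum. Then
$b_u(y)\ge\log^2r$, and $a_u(x)\le e^{\vartheta\rho(x-y)}a_u(y)$ for all
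$x\in B$. By \eqref{conc},
$L_u(x)\le(1+1/r)\gl_xe^{\vartheta\rho(x-y)}a_u(y)$. For a.e.\ such $u$ we
therefore have
\begin{equation}\label{Phidot}
\dot\Phi_u=\dot b_u(y)\le(1+1/r)\sum_{x\in B}\gl_x
\exp\bigl(-r^{-2\kappa}\rho(x-y)\bigr).
\end{equation}
The moderate sites contribute at most
$Cr^{2d\kappa}r^{\beta-(2d+2)\kappa}=Cr^{\beta-2\kappa}$ to this sum. The
sites further than $r^{3\kappa}$ from $y$ contribute at most
$r^C\exp(-r^\kappa)$. By (E4), at most one site remains.

Call $u$ \emph{exceptional} if $\Phi_u\ge\log^2r$ and some maximiser $y$ lies
within distance $r^{3\kappa}$ of a site $w\in B$ with $\gl_w>\gl_z$. The
exceptional times form a closed set. By \eqref{Phidot}, the derivative of
$\max\{\Phi,\log^2r\}$ is at most $\gl_z+Cr^{\beta-2\kappa}$ a.e.\ outside
this set. Hence, if $H_z\le u\le t$ and $(u,t]$ contains no exceptional time,
\eqref{window} yields
\begin{equation}\label{Phigrow}
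b_t(z)\le\Phi_t\le\max\{\Phi_u,\log^2r\}+\gl_z(t-u)+r^{1-2\kappa+O(\eps)}.
\end{equation}

Suppose that $[H_z,t]$ contains an exceptional time. Let $u$ be the last one,
with $y$ and $w$ as above. Then $w$ is high and $w\ne z$. By \eqref{lip} and
(E2),
\[
b_u(w)\ge\Phi_u+\vartheta\rho(y-z)-r^{3\kappa}
\ge\Phi_u+\tfrac13r^{1-c_1\eps}.
\]
Apply \eqref{grow} at $w$ and subtract \eqref{Phigrow}. Since $\gl_w>\gl_z$,
we get $b_t(w)-b_t(z)\ge\frac14r^{1-c_1\eps}$. In view of \eqref{compare},
this is impossible when $z$ is a leader.

Thus \eqref{Phigrow} holds with $u=H_z$. Together with \eqref{Phi0} and
$b_t(z)\ge\log N_t-\log^2r$, it gives the other half of \eqref{line}.
\end{proof}

\begin{lemma}\label{Lties}
\textup{(i)} For large $r$, there are at most two leaders at every time in
$[\gs_{r/2},\gs_r]$.

\textup{(ii)} Given $n$, let $r$ be the power of two with $e^{r/2}<n\le e^r$.
The probability that there is more than one leader at time $\gs_{\log n}$
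tends to $0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
The value of $\tau_z$ has no influence on the process before time $H_z$, nor
on the set of sites visited by the run at time $H_z$. Consequently,
\begin{equation}\label{fresh}
v_z\text{ is independent of }
\bigl((v_x)_{x\ne z},\ (H_x\wedge H_z)_{x\in\bbZ^d}\bigr).
\end{equation}

(i) Suppose that $z_1,z_2,z_3$ are distinct leaders at time $t$. Write $v_i$
and $H_i$ for $v_{z_i}$ and $H_{z_i}$, and label the sites so that
$H_1\le H_2\le H_3$. With $s:=\log N_t\in[r/2,2r]$, Lemma \ref{Lline} gives
\begin{equation}\label{meet}
H_i-H_1=s(v_1-v_i)+O(r^{1-\beta-\kappa+3\eps}),\qquad i=2,3.
\end{equation}
By (E3), $\hat s:=(H_2-H_1)/(v_1-v_2)$ equals $s+O(r^{1-\kappa/2+3\eps})$. The
case $i=3$ of \eqref{meet} then shows that
\begin{equation}\label{third}
\Bigl|v_3-v_1+\frac{H_3-H_1}{\hat s}\Bigr|\le r^{-\beta-\kappa/2+O(\eps)}.
\end{equation}

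Fix the three sites, and replace $H_1,H_2$ by $H_1\wedge H_3,H_2\wedge H_3$ in
\eqref{third}; this changes nothing on the event considered. By \eqref{fresh}
with $z=z_3$, the inequality then confines $v_3$ to an interval that is
independent of $v_3$. By \eqref{density}, the probability that this happens,
with all three sites high and $\gl_{z_3}\le r^{\beta+c_1\eps}$, is at most
$r^{-3d-\kappa/2+O(\eps)}$. There are at most $Cr^{3d+3d\eps}$ triples. The
total probability is thus $r^{-\kappa/2+O(\eps)}$, and (i) follows.

(ii) At time $\gs_{\log n}$ we have $s=\log n+O(1)$. Two leaders with
$H_1\le H_2$ therefore satisfy
\[
\Bigl|v_2-v_1+\frac{H_2-H_1}{\log n}\Bigr|\le r^{-\beta-\kappa+O(\eps)}.
\]
By \eqref{fresh} with $z=z_2$ and \eqref{density}, the union over all pairs
has probability at most $r^{-\kappa+O(\eps)}$. The statements that we have
used for large $r$ hold with probability tending to $1$.
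\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Part (i) and the first claim in (ii) follow from Lemmas \ref{Lleaders} and
\ref{Lties} and \eqref{transfer}. In particular, a.s.\
$\mu_n\{Z_n\}\ge\frac12-o(1)$, so $Z_n$ is high for large $n$. By (E2),
$r^{1-c_1\eps}\le\rho(Z_n)\le r^{1+\eps}$. Since $\eps$ is arbitrary, this
proves (iii).

By (iii), $Z_{n+1}\ne Z_n$ for infinitely many $n$. At such an $n$, the two
largest values of $n\mu_n$ differ by at most $1$, and thus
$\mu_n\{Z_n\}\le\frac12+o(1)$. This proves (iv).

It remains to show that $\P(X_n=Z_n)\to1$. Let $n':=n-\lfloor n^{1/4}\rfloor$,
choose $r$ with $e^{r/2}<n'\le e^r$, and put $t:=\gs_{\log n'}$. With
probability tending to $1$, there is exactly one leader $z$ at time $t$, and
it satisfies $\gl_z\ge r^{\beta-2\eps}$ and $\mu_{n'}\{z\}\ge\frac23$. Then
$z=Z_n$.

From step $n'$ on, compare the walk with the Markov chain that relocates
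according to the fixed law $\mu_{n'}$, in the environment where $\gamma_x$ is
set to $0$ outside $B$. The walk stays in $B$ up to step $n$ with probability
tending to $1$, and the two relocation laws differ by $O(n^{-3/4})$. So the
two processes can be coupled to agree up to step $n$ with probability
$1-o(1)$.

The chain relocates with probability at least $r^{-C}$ at every step. At step
$n$ its law is therefore within $o(1)$ of its stationary law. The latter is
proportional to the mean occupation measure of a run started from $\mu_{n'}$,
\[
\nu(x):=\gl_x\sum_y\mu_{n'}\{y\}e^{-\rho(x-y)},
\]
where $\gl_x=g(0)$ outside $B$. Here $\nu(z)\ge\frac23r^{\beta-2\eps}$, while
the sites that are not high have total $\nu$-mass at most $Cr^{\beta-3\eps}$.
A high site $w\ne z$ is not a leader, so \eqref{crude} and \eqref{lip} give
\[
\nu(w)\le\frac{\gl_w}{n'}\sum_yL_t(y)e^{-\rho(w-y)}
\le\frac{r^C(1+a_t(w))}{n'}\le r^Ce^{-\log^2r}.
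\]
Hence the stationary law gives mass $1-o(1)$ to $z$, which completes the
proof.
\end{proof}

\section{Some open problems}\label{S:open}

\subsection{A scaling limit?}
Theorem \ref{T2} gives only the exponent of $|Z_n|$. Moreover, $Z_n$ is
defined by the trajectory, and we have not shown that it can be predicted from
the environment. Lemma \ref{Lline} suggests a limit similar to the lilypad
model of \cite{OR1}.

\begin{problem}
In Theorem \ref{T2}, does $X_n/\log n$ converge in distribution? Is there a
site, determined by the environment alone, that equals $X_n$ with probability
tending to $1$?
\end{problem}

\subsection{One island?}
The proof of Lemma \ref{Lties} uses that $\tau_x$ has a density, and it does
not apply to identical impurities.

\begin{problem}
In Theorem \ref{T1}, is $\mu_n$ with high probability concentrated on a single
island, of diameter of order $(\log\log n)^{1/d}$? Do two islands suffice
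a.s.?
\end{problem}

\end{document}
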